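\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{exe}[teo]{Example}
\newtheorem{defini}[teo]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\lto}{\longrightarrow}

\title{Bi-algebraic subvarieties of Fatou--Bieberbach domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction.}

Given a transcendental map between algebraic varieties, the first problem of functional transcendence is to find the subvarieties which are algebraic on both sides. It is solved for the exponential in \cite{Ax} and for Shimura varieties in \cite{UY}. For the conjugacies arising in polynomial dynamics of one variable, related questions are studied in \cite{Ng}, using \cite{MS}, and in \cite{Sa}. Here we solve the problem for the Fatou--Bieberbach maps attached to H\'enon maps. We also prove, under two restrictions, the logarithmic form of the Ax-Lindemann theorem for these maps.

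A \emph{H\'enon map} $f$ is a finite composition of automorphisms of $\CC^2$ of the form
$$
(x,y)\mapsto (p(x)-\delta y,\,x),\qquad \deg p\geq 2,\quad \delta\neq 0 .
$$
We write $K^+$ for the set of points with bounded forward orbit and $J^+$ for its boundary. All our H\'enon maps come with an attracting fixed point, whose basin is denoted by $B$. By the Poincar\'e--Dulac theorem (see the appendix of \cite{RR}), there is a biholomorphism $H\colon\CC^2\lto B$ such that
$$
f\circ H=H\circ N,\qquad N(u,v)=(\lambda u,\ \mu v+\epsilon u^q),\qquad 0<|\mu|\leq|\lambda|<1 .
$$
This is the \emph{Fatou--Bieberbach map}. It is unique up to a polynomial change of variable (Lemma \ref{links}), so none of our statements depends on its choice.

Let $f_1,\dots,f_n$ be H\'enon maps, not necessarily distinct, and let
$$
\mathbf H=H_1\times\dots\times H_n\colon \CC^{2n}\lto \mathbf B=B_1\times\dots\times B_n\subset\CC^{2n}.
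$$
An irreducible closed analytic subset $Y$ of $\mathbf B$ is \emph{bi-algebraic} if $\mathbf H^{-1}(Y)$ is algebraic and the Zariski closure of $Y$ has the same dimension as $Y$.

In Section 2 we define the \emph{weakly special} subvarieties of $\mathbf B$. They are given by equations $z_j=c$ and $z_j=\varphi(z_i)$, where $\varphi$ is a polynomial automorphism conjugating an iterate of $f_i$ to an iterate of $f_j$. Our main result is the following.

\begin{teo}\label{t1}
An irreducible closed analytic subset of $\mathbf B$ is bi-algebraic if and only if it is weakly special.
\end{teo}

The subset is not assumed to be invariant under the dynamics; the conjugacies are part of the conclusion. They come from the next statement, which is of Bloch--Ochiai type. By a \emph{finite cover of $\CC$} we mean a connected Riemann surface with a proper holomorphic map to $\CC$. Every smooth connected affine curve is one.

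\begin{teo}\label{t2}
Let $X$ be a finite cover of $\CC$ and let $\psi_i\colon X\lto K_i^+$, $i=1,2$, be non-constant holomorphic maps. Let $Z\subset\CC^4$ be the Zariski closure of the image of $(\psi_1,\psi_2)$. Then either $\dim Z\geq 3$, or $Z$ is the graph of a polynomial automorphism $\varphi$ such that $\varphi\circ f_1^a=f_2^b\circ\varphi$ for some $a,b\geq 1$.
\end{teo}

In Section 5 we turn to $\mathbf H^{-1}$, which plays the part of the logarithm. Hyperbolicity is meant in the sense of \cite{BS}.

\begin{teo}[Logarithmic Ax-Lindemann]\label{t3}
Assume that the $f_i$ are hyperbolic, or that $n=1$. Let $Z\subset(\CC^2)^n$ be an irreducible algebraic variety. Assume that whenever two coordinates $z_i,z_j$, $i\ne j$, are non-constant on $Z$, the image of $Z$ under $(z_i,z_j)$ has dimension at least two. Let $Y$ be an irreducible analytic component of $Z\cap\mathbf B$. Then the Zariski closure of $\mathbf H^{-1}(Y)$ is $\mathbf H^{-1}(S)$ for a weakly special subvariety $S$.
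\end{teo}

We do not know whether the two assumptions of Theorem \ref{t3} can be removed. Nor do we prove the direct Ax-Lindemann statement, that for $A$ irreducible algebraic the Zariski closure of $\mathbf H(A)$ is the closure of a weakly special subvariety. Theorems \ref{t1} and \ref{t2} give it when this closure has dimension $\dim A$ or dimension at most two.

For $n=1$, Theorem \ref{t1} follows from the known fact that algebraic curves meet $K^+$ in bounded sets (\cite{BS}, Section 4). We know of no earlier treatment of the case $n\geq2$. Frank \cite{Fr} recently proved that certain Fatou--Bieberbach maps are not given by exponential terms. The result closest to Theorem \ref{t2} is that of Dinh and Sibony \cite{DS}, who show that entire curves in $K^+$ equidistribute towards the Green current.

The proof of Theorem \ref{t2} rests on the nef class attached to an entire curve, as in \cite{McQ}, and on the Hodge index theorem. The way we use the latter comes from the hyperbolic geometry of divisor classes developed in \cite{BFJ} and \cite{Ca}. These tools show that suitable iterates of $Z$ have bounded degree, which leaves no room for ramification. A theorem of Lamy \cite{La} then gives the conjugacy.

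\section{H\'enon maps and weakly special subvarieties.}

\subsection{Growth of polynomials on $K^+$.}

We use the maximum norm on $\CC^2$. Write $f=h_{r-1}\circ\dots\circ h_0$, with $h_k(x,y)=(p_k(x)-\delta_ky,x)$ and $d_k=\deg p_k$. Put $d=d_0\cdots d_{r-1}$. The set $K^+$ contains $B\simeq\CC^2$, so it is unbounded. The following facts are known (see \cite{FM} and \cite{BS}). We include a short proof.

\begin{lem}\label{growth}
\begin{enumerate}
\item There is $R\geq1$ such that $\|f^k(z)\|\leq\max(\|z\|,R)$ for all $z\in K^+$ and $k\geq0$. In particular $K^+$ is closed.
\item For each $k\geq 0$, the function $\log^+\|f^k(z)\|-d^{-k}\log^+\|z\|$ is bounded on $K^+$.
\item Every algebraic curve meets $K^+$ in a bounded set.
\item For every irreducible algebraic curve $C$, we have $\deg f^k(C)\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $p_k,\delta_k,d_k$ periodically in $k$, and define polynomials
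$$
x_{-1}=y,\qquad x_0=x,\qquad x_{k+1}=p_k(x_k)-\delta_kx_{k-1}.
$$
Then $f^k=(x_{kr},x_{kr-1})$. Choose $R\geq 1$ such that $|p_k(t)|\geq(2+|\delta_k|)|t|$ for all $k$ and all $|t|\geq R$. If $|x_k|\geq\max(|x_{k-1}|,R)$, then $|x_{k+1}|\geq2|x_k|$, and by induction the orbit is unbounded. Hence on $K^+$
$$
|x_k|\leq\max(|x_{k-1}|,R)\qquad(k\geq0).
$$
This proves (1).

Put $\langle t\rangle=\max(|t|,1)$. The last inequality and the identity $\delta_kx_{k-1}=p_k(x_k)-x_{k+1}$ give $\langle x_{k-1}\rangle\asymp\langle x_k\rangle^{d_k}$ on $K^+$. They also give $\langle\|z\|\rangle\asymp\langle x_{-1}\rangle$. Therefore
\begin{equation}\label{asy}
\langle x_k\rangle\asymp\langle\|z\|\rangle^{1/(d_0\cdots d_k)}\qquad\text{on }K^+,
\end{equation}
with constants depending on $k$. This proves (2).

For $k\geq0$, the recurrence expresses $x_k^{d_k}$ as a linear combination of $x_{k-1}$, $x_{k+1}$ and lower powers of $x_k$. This substitution lowers the total degree in the symbols $x_j$. Hence every polynomial $P$ is a linear combination of finitely many monomials
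$$
x_{-1}^{e_{-1}}\prod_{k\geq0}x_k^{e_k},\qquad e_{-1}\geq 0,\quad 0\leq e_k<d_k\ \text{ for }k\geq0 .
$$
The weights $e_{-1}+\sum_k e_k/(d_0\cdots d_k)$ of these monomials are pairwise distinct. Let $P$ be non-constant and let $w>0$ be the largest weight which occurs. By (\ref{asy}), we have $|P(z)|\asymp\|z\|^{w}$ for $z\in K^+$ large. This proves (3).

Finally, let $P$ be an irreducible equation of $C$. Then $P\circ f^{-k}$ is an irreducible equation of $f^k(C)$. By (2) it grows like $\|z\|^{d^kw}$ on $K^+$, so its degree is at least $d^kw$. This proves (4).
\end{proof}

\begin{lem}\label{liouville}
\begin{enumerate}
\item A non-constant holomorphic map from a finite cover of $\CC$ to $K^+$ has Zariski dense image in $\CC^2$.
\item Let $U$ be a connected complex manifold and let $y\colon U\lto K^+$ be holomorphic. If $y(U)$ meets $B$, then $y(U)\subset B$. In particular $\partial B\subset J^+$.
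\end{enumerate}
\end{lem}

\begin{proof}
A bounded holomorphic function on a finite cover of $\CC$ is constant, as one sees by taking symmetric functions of its values on the fibres. So (1) follows from Lemma \ref{growth}(3).

In (2), the maps $f^k\circ y$ are locally uniformly bounded, by Lemma \ref{growth}(1). They converge to the fixed point on a non-empty open set. By Vitali's theorem they do so everywhere.
\end{proof}

\subsection{Weakly special subvarieties of $\mathbf B$.}

\begin{defini}
A \emph{link} from $f_i$ to $f_j$ is a polynomial automorphism $\varphi$ of $\CC^2$ such that $\varphi\circ f_i^a=f_j^b\circ\varphi$ for some $a,b\geq1$.
\end{defini}

\begin{lem}\label{links}
\begin{enumerate}
\item There are at most countably many links from $f_i$ to $f_j$.
\item Let $\varphi$ be a link such that $\varphi(B_i)$ meets $B_j$. Then $\varphi$ maps the attracting fixed point in $B_i$ to that in $B_j$, and $\varphi(B_i)=B_j$. Moreover $H_j^{-1}\circ\varphi\circ H_i$ is a polynomial automorphism.
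\end{enumerate}
\end{lem}

\begin{proof}
The fixed points of $f^k$ form an algebraic subset of $K^+$, which is finite by Lemma \ref{growth}(3). So $f$ has countably many periodic points. It has infinitely many by \cite{BLS}. They are Zariski dense, because no curve is periodic, by Lemma \ref{growth}(4). A link maps periodic points to periodic points, and a polynomial map of given degree is determined by its values at finitely many of them. This proves (1).

For (2), take $z\in B_i$ with $\varphi(z)\in B_j$ and let $k\to\infty$ in $\varphi(f_i^{ak}(z))=f_j^{bk}(\varphi(z))$. We find that the fixed points correspond, hence so do their basins. The biholomorphism $\alpha=H_j^{-1}\circ\varphi\circ H_i$ of $\CC^2$ satisfies
$$
\alpha=N_j^{-bk}\circ\alpha\circ N_i^{ak}\qquad(k\geq0).
$$
The iterates of $N_i$ and of $N_j^{-1}$ have bounded degree. The coefficients of the former decay exponentially, and those of the latter grow at most exponentially. For $\|\xi\|\geq2$, choose $k=O(\log\|\xi\|)$ with $\|N_i^{ak}(\xi)\|\leq1$. This gives $\|\alpha(\xi)\|\leq\|\xi\|^{O(1)}$, so $\alpha$ is polynomial. The same holds for $\alpha^{-1}$.
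\end{proof}

\begin{defini}
A subset $S$ of $\mathbf B$ is \emph{weakly special} if there is $I\subset\{1,\dots,n\}$ such that $S$ is defined by one equation for each $j\notin I$, of one of the following two kinds:
\begin{enumerate}
\item $z_j=c$, with $c\in B_j$;
\item $z_j=\varphi(z_i)$, where $i\in I$ and $\varphi$ is a link with $\varphi(B_i)=B_j$.
\end{enumerate}
\end{defini}

By Lemma \ref{links}, both $\mathbf H^{-1}(S)$ and the Zariski closure of $S$ are graphs of polynomial maps on $(\CC^2)^I$. Hence weakly special subvarieties are bi-algebraic.

\section{Facts from value distribution theory: the class of a curve.}

Let $p\colon X\lto\CC$ be a finite cover, let $W$ be a smooth projective surface and let $\psi\colon X\lto W$ be holomorphic with Zariski dense image. For a line bundle $L$ on $W$ with a smooth hermitian metric, put
$$
T(r,L)=\int_1^r\frac{dt}{t}\int_{\{|p|<t\}}\psi^*c_1(L).
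$$
We write line bundles additively. Jensen's formula gives the following form of the First Main Theorem (see \cite{NW}).

\smallskip
(T1) Up to $O(1)$, the function $T(r,L)$ is independent of the metric and additive in $L$.

(T2) If $L$ has a non-zero section, then $T(r,L)$ is bounded below.

(T3) Let $g\colon W\lto\PP^2$ be a morphism such that $g\circ\psi$ takes its values in $\CC^2$. Then
$$
T(r,g^*\mathcal O(1))=\int_{\{|p|=r\}}\log^+\|g\circ\psi\|\ \frac{d\arg p}{2\pi}+O(1).
$$

The next lemma is standard; compare \cite{McQ}.

\begin{lem}\label{class}
Let $M$ be a big line bundle on $W$. There is a nef class $\gamma\in{\rm NS}(W)\otimes\RR$ such that
$$
\gamma\cdot L=\lim \frac{T(r,L)}{T(r,M)}
$$
for all $L$, the limit being taken along a fixed ultrafilter on which $r\to\infty$.
\end{lem}

\begin{proof}
Given $L$, the bundles $kM\pm L$ are big for $k$ large, so they have effective multiples. By (T1) and (T2), $|T(r,L)|\leq kT(r,M)+O(1)$. Taking $L$ ample, we see that $T(r,M)\to\infty$. So the limit is finite, additive in $L$, and non-negative when $L$ is effective or big.

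If $L$ is numerically trivial, then $M+kL$ is big for all $k\in\ZZ$, and the limit vanishes at $L$. The limit is therefore the intersection with a real class $\gamma$. This class is nef because it is non-negative on curves.
\end{proof}

We use the Hodge index theorem in the following form.

\begin{lem}\label{hodge}
Let $\alpha,\beta,\gamma,M$ be nef classes on $W$ with $M^2>0$. Then
$$
(\alpha\cdot\beta)(\gamma\cdot M)\leq 2(\alpha\cdot\gamma)(\beta\cdot M)+2(\beta\cdot\gamma)(\alpha\cdot M).
$$
\end{lem}

\begin{proof}
We may assume the classes to be non-zero and scale them so that $M^2=\alpha\cdot M=\beta\cdot M=\gamma\cdot M=1$. Write $\alpha=M+a$, $\beta=M+b$ and $\gamma=M+c$ with $a,b,c\in M^\perp$. On $M^\perp$, minus the intersection form is a Euclidean scalar product $(\ ,\ )$. As nef classes have non-negative square, $a,b,c$ have norm at most one. Hence
\begin{align*}
2\,\alpha\cdot\gamma+2\,\beta\cdot\gamma&=4-2(a+b,c)\ \geq\ 4-2|a+b|\\
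&\geq 2-\tfrac12|a+b|^2\ \geq\ 1-(a,b)=\alpha\cdot\beta .\qedhere
\end{align*}
\end{proof}

\section{Bi-algebraic subvarieties.}

\subsection{Entire curves in $K_1^+\times K_2^+$.}

In this subsection we prove Theorem \ref{t2}. From now on $d_1$ and $d_2$ denote the integers $d$ attached to $f_1$ and $f_2$.

Assume that $\dim Z\leq2$. By Lemma \ref{liouville}, $Z$ is an irreducible surface and its projections $\pi_1,\pi_2$ to $\CC^2$ are dominant. Let $e_1,e_2$ be their degrees. For $k\geq0$ put
$$
m=m(k)=\lfloor k\log d_1/\log d_2\rfloor,\qquad Z_k=(f_1^k\times f_2^{m})(Z).
$$

\begin{prop}\label{bounded}
The surfaces $Z_k\subset\CC^4$ have bounded degree.
\end{prop}

\begin{proof}
Fix $k$. Let $W$ be a smooth projective model of $Z$ on which the four maps
$$
\pi_1,\qquad \pi_2,\qquad f_1^k\circ\pi_1,\qquad f_2^m\circ\pi_2
$$
are morphisms to $\PP^2$. Let $L_1,L_2,L_1',L_2'$ be the corresponding pull-backs of $\mathcal O(1)$. They are nef, and $L_i^2=(L_i')^2=e_i$. The bundle $M=L_1+L_2$ is big and nef, and $M^2$ does not depend on $k$.

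The map $(\psi_1,\psi_2)$ lifts to a holomorphic map $X\lto W$ with Zariski dense image. Let $\gamma$ be the class given by Lemma \ref{class}, so that $\gamma\cdot M=1$. As $\psi_i$ takes its values in $K_i^+$, property (T3) and Lemma \ref{growth}(2) give
$$
\gamma\cdot L_1'=d_1^{-k}\,\gamma\cdot L_1\leq d_1^{-k},\qquad
\gamma\cdot L_2'=d_2^{-m}\,\gamma\cdot L_2\leq d_2^{-m}.
$$
Since $\deg f_1^k\leq d_1^k$ and $\deg f_2^m\leq d_2^m$, the bundles $d_1^kL_1-L_1'$ and $d_2^mL_2-L_2'$ are effective. Hence
$$
L_1'\cdot M\leq d_1^k\,M^2,\qquad L_2'\cdot M\leq d_2^m\,M^2 .
$$
Lemma \ref{hodge} now yields
$$
L_1'\cdot L_2'\leq 2M^2\,\bigl(d_1^{-k}d_2^{m}+d_1^{k}d_2^{-m}\bigr)\leq 2M^2(1+d_2).
$$
Affine hyperplanes of $\CC^4$ give sections of the globally generated bundle $L_1'+L_2'$. Therefore
$$
\deg Z_k\leq(L_1'+L_2')^2=e_1+e_2+2L_1'\cdot L_2',
$$
which is bounded.
\end{proof}

\begin{prop}\label{graph}
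The surface $Z$ is the graph of a polynomial automorphism.
\end{prop}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be the coordinates on the two factors. Call an irreducible curve $C$ of the first factor \emph{bad} for $Z$ if some extension $\nu$ to $\CC(Z)$ of the valuation ${\rm ord}_C$ is ramified, or has a valuation ring which does not contain $\CC[x',y']$.

Suppose that $C$ is bad for $Z$. As $f_1$ and $f_2$ are polynomial automorphisms, $f_1^k(C)$ is bad for $Z_k$. Let $\nu$ be a valuation which shows this, and let $\ell$ be a general linear form in $x',y'$. Then $\ell$ generates $\CC(Z_k)$ over $\CC(x,y)$, and $\nu(\ell)=\min(\nu(x'),\nu(y'))$.

The image of $Z_k$ under $(x,y,\ell)$ has an irreducible equation $Q(x,y,\ell)=0$ of degree at most $\deg Z_k$. Let $D\in\CC[x,y]$ be the product of the leading coefficient and the discriminant of $Q$ with respect to $\ell$. It is non-zero and $\deg D\leq2(\deg Z_k)^2$. Above a curve which is not contained in $\{D=0\}$, the function $\ell$ is integral and the extension is unramified. So $f_1^k(C)\subset\{D=0\}$. By Proposition \ref{bounded}, the degree of $f_1^k(C)$ is bounded. This contradicts Lemma \ref{growth}(4).

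Thus no curve is bad. It follows that $x'$ and $y'$ are integral over $\CC[x,y]$, and that the normalisation of $\CC^2$ in $\CC(Z)$ is \'etale over the complement of a finite set. This complement is simply connected. Hence $e_1=1$ and $x',y'\in\CC[x,y]$. As $m(k)\to\infty$, the same argument applies with the two factors exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $Z$ be the graph of $\varphi$. Then $Z_k$ is the graph of
$$
\varphi_k=f_2^m\circ\varphi\circ f_1^{-k}.
$$
The degree of $\varphi_k$ is the number $L_1'\cdot L_2'$ above, so it is bounded.

The group of polynomial automorphisms of $\CC^2$ is the amalgamated product of the affine group and the triangular group. Let $o$ be the vertex of its Bass--Serre tree which is fixed by the affine group. We use three facts.
\begin{enumerate}
\item The degree of a reduced word is the product of the degrees of its letters (\cite{FM}, Theorem 2.1). Hence ${\rm dist}(o,g\,o)\leq2\log_2\deg g$ for every automorphism $g$.
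\item H\'enon maps act on the tree as hyperbolic isometries \cite{La}.
\item If two automorphisms act as hyperbolic isometries and their axes have unbounded intersection, then a non-zero power of one equals a non-zero power of the other (\cite{La}, Section 4).
\end{enumerate}
Put $g=\varphi\circ f_1\circ\varphi^{-1}$. By (1), the distance
$$
{\rm dist}\bigl(f_2^{-m}o,\ g^{-k}\varphi\, o\bigr)={\rm dist}(o,\varphi_k\,o)
$$
is bounded. So $g$ and $f_2$ have the same repelling end, and their axes share a half-line. By (3), $g^a=f_2^b$ for some non-zero integers $a,b$. They have the same sign, since the repelling ends agree. This finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}.}

We have seen that weakly special subvarieties are bi-algebraic. Conversely, let $Y$ be bi-algebraic, let $A=\mathbf H^{-1}(Y)$ and let $Z$ be the Zariski closure of $Y$.

For $I\subset\{1,\dots,n\}$, let $A_I$ and $Z_I$ be the Zariski closures of the projections of $A$ and $Z$ to $(\CC^2)^I$, and put $\mathbf H_I=\prod_{i\in I}H_i$. Then $\mathbf H_I(A_I)$ is a Zariski dense subset of $Z_I$. Let $\rho(I)$ be the generic rank of the projection on $Y$. As $Y$ contains a non-empty open subset of $Z$, we have
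$$
\dim A_I=\dim Z_I=\rho(I).
$$
Let $I\subset J$. For $a$ outside a proper closed analytic subset of $A_I$, the fibre of $A_J$ over $a$ and the fibre of $Z_J$ over $\mathbf H_I(a)$ are non-empty and of pure dimension $\rho(J)-\rho(I)$. We call such a point $a$ \emph{general}.

\smallskip
\emph{Step 1. For all $I$ and $j$, the number $\rho(I\cup\{j\})-\rho(I)$ is $0$ or $2$.}

If it were $1$, the fibres over a general point would give an algebraic curve which $H_j$ maps into an algebraic curve. This contradicts Lemma \ref{liouville}(1).

\smallskip
Choose $I$ maximal such that $\rho(I)=2|I|$. By Step 1, $\rho(I\cup\{j\})=\rho(I)$ for all $j$, so $\dim Y=2|I|$. Fix $j\notin I$ and choose a minimal subset $I'$ of $I$ such that $\rho(I'\cup\{j\})=\rho(I')$. If $I'$ is empty, then $z_j$ is constant on $Y$. Otherwise pick $i\in I'$, and put $J=I'\cup\{j\}$ and $I_0=I'\setminus\{i\}$. By minimality and Step 1,
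$$
\rho(J)=\rho(I_0\cup\{i\})=\rho(I_0\cup\{j\})=\rho(I_0)+2 .
$$

\smallskip
\emph{Step 2. There is a dense open subset $A^\circ$ of $A_J$, for the usual topology, such that for each $\xi\in A^\circ$ the point $(H_i(\xi_i),H_j(\xi_j))$ lies on the graph of a link.}

Let $A^\circ$ be the set of points which lie over a general point of $A_{I_0}$ and at which the projections to $A_{I_0\cup\{i\}}$ and $A_{I_0\cup\{j\}}$ are quasi-finite. Given $\xi\in A^\circ$, choose an irreducible algebraic curve through $\xi$ in its fibre over $A_{I_0}$. Let $X$ be the normalisation of this curve. The $i$-th and $j$-th coordinates are non-constant on $X$. Composing them with $H_i$ and $H_j$, we get non-constant maps to $K_i^+$ and $K_j^+$. Their joint image lies in a two-dimensional fibre of $Z_J$. Theorem \ref{t2} applies and proves Step 2.

\smallskip
By Lemma \ref{links}(1), the image of $A^\circ$ in $B_i\times B_j$ lies in a countable union of surfaces. So it has empty interior, and $\rho(\{i,j\})<4$. By Step 1, $\rho(\{i,j\})=\rho(\{i\})$, whence $I'=\{i\}$ by minimality. Then $I_0$ is empty, and the proof of Step 2 shows that the irreducible surface $Z_{\{i,j\}}$ is the graph of a link $\varphi$. This graph meets $B_i\times B_j$, so $\varphi(B_i)=B_j$ by Lemma \ref{links}(2).

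This holds for every $j\notin I$ such that $z_j$ is non-constant. Hence $Y$ lies in a weakly special subvariety of dimension $2|I|=\dim Y$, and so is equal to it. \qed

\section{Logarithmic Ax-Lindemann.}

We will twice use Rad\'o's theorem: a continuous function on a complex manifold which is holomorphic outside its zero set is holomorphic.

\subsection{Transcendence at a boundary point.}

The first lemma holds without hyperbolicity.

\begin{lem}\label{rado}
Let $U$ be a connected complex manifold and let $y\colon U\lto\CC^2$ be holomorphic. Let $\Omega$ be an open subset of $U$ with non-empty boundary $\partial\Omega$ in $U$. Assume that $y(\Omega)\subset B$ and $y(\partial\Omega)\cap B=\emptyset$. Then the two coordinates of $H^{-1}\circ y$ on $\Omega$ satisfy no non-zero polynomial relation with coefficients holomorphic on $U$.
\end{lem}

\begin{proof}
Let $u,v$ be these coordinates, and suppose that they satisfy a relation of total degree $e$. Necessarily $e\geq1$. After a constant linear change of $(u,v)$, the coefficient $q$ of $v^e$ is not identically zero. The set $U'=\{q\neq0\}$ is connected. Near each point of $U'$, the relation gives a bound $|v|\leq C(1+|u|)$ on $\Omega$.

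As one approaches $\partial\Omega$, the point $y$ leaves every compact subset of $B$, so $\|(u,v)\|\to\infty$. Hence $u\to\infty$ at every point of $\partial\Omega\cap U'$. Near such a point, the function equal to $1/u$ on $\Omega$ and to $0$ elsewhere is continuous. By Rad\'o's theorem it is holomorphic, so $\Omega$ is dense near this point.

Thus $\overline\Omega\cap U'$ is open and closed in $U'$, and $\Omega$ is dense in $U$. As $K^+$ is closed, $y(U)\subset K^+$. By Lemma \ref{liouville}(2), $y(U)\subset B$. This contradicts the assumptions on $\partial\Omega$.
\end{proof}

\subsection{Stable leaves.}

Let $f$ be hyperbolic. Its Jacobian has modulus less than one, since it has an attracting fixed point. By \cite{BS}, Section 5, the set $J^+$ is laminated by stable manifolds, each of which is the image of an injective holomorphic immersion of $\CC$.

Locally the leaves form a holomorphic motion, which extends to the whole plane by \cite{Sl}. So each point of $J^+$ has arbitrarily small neighbourhoods, called \emph{boxes}, of the following form. In suitable holomorphic coordinates, the box is the image of a homeomorphism
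$$
(x,\alpha)\mapsto(x,g_\alpha(x)),\qquad (x,\alpha)\in\DD\times\DD,
$$
with each $g_\alpha$ holomorphic, and $J^+$ corresponds to $\DD\times E$ for a closed subset $E$ of the disc $\DD$. The set $E$ has empty interior, because $J^+$ is the boundary of a closed set. The graphs of the $g_\alpha$, $\alpha\in E$, are the \emph{plaques}. Each is an open piece of a stable manifold.

\begin{lem}\label{continuation}
Let $f$ be hyperbolic, let $X$ be a connected Riemann surface and let $\psi\colon X\lto\PP^2$ be holomorphic. If $\psi$ maps a non-empty open set into $J^+$, then $\psi(X)\subset J^+$.
\end{lem}

\begin{proof}
We may assume that $\psi$ is non-constant. Let $\zeta_0$ be a point of the given open set. In a box write $\psi=(\psi',\psi'')$, and let $\alpha_0\in E$ be the parameter of the plaque through $\psi(\zeta_0)$. Suppose that $\psi''-g_{\alpha_0}\circ\psi'$ has an isolated zero at $\zeta_0$. By Hurwitz's theorem, $\psi''-g_{\alpha}\circ\psi'$ has a zero near $\zeta_0$ for all $\alpha$ near $\alpha_0$. Then $E$ has an interior point, which is false. So $\psi$ maps a neighbourhood of $\zeta_0$ into the plaque.

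Let $s\colon\CC\lto J^+$ parametrise the stable manifold containing this plaque. Near $\zeta_0$ we have $\psi=s\circ\eta$ with $\eta$ holomorphic. Let $\Gamma$ be the irreducible component of
$$
\{(\zeta,t)\in X\times\CC:\ \psi(\zeta)=s(t)\}
$$
which contains the graph of $\eta$. As $s$ is injective, $\Gamma$ projects injectively to $X$. So $\Gamma$ is the graph of a holomorphic extension of $\eta$ to an open subset $X_0$ of $X$.

Suppose that $X_0$ has a boundary point $\zeta_1$. Since $\Gamma$ is closed, $\eta\to\infty$ at the boundary of $X_0$. Rad\'o's theorem, applied to $1/\eta$ extended by zero, shows that $X_0$ contains a punctured neighbourhood of $\zeta_1$ and that $\eta$ has a pole at $\zeta_1$. As $s\circ\eta=\psi$ is meromorphic at $\zeta_1$, the map $s$ has polynomial growth. So $s$ is polynomial, which contradicts Lemma \ref{liouville}(1). Hence $X_0=X$.
\end{proof}

\subsection{Algebraic independence.}

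We prove the following statement, which is more precise than Theorem \ref{t3}.

\begin{teo}\label{independence}
Assume that the $f_i$ are hyperbolic, or that $n=1$. Let $V$ be a smooth irreducible affine variety and let $y_1,\dots,y_n\colon V\lto\CC^2$ be regular maps of constant positive rank. For $i\neq j$, assume that $(y_i,y_j)$ has constant rank at least two, and that there is no link $\varphi$ with $y_j=\varphi\circ y_i$. Let $\Omega$ be a connected component of $\bigcap_i y_i^{-1}(B_i)$. Then the $2n$ coordinates of the maps $H_i^{-1}\circ y_i$ on $\Omega$ are algebraically independent over $\CC(V)$.
\end{teo}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty.

The set $y_1(V)$ contains all but finitely many points of some algebraic curve. By Lemma \ref{growth}(3) it is not contained in $K_1^+$, so $\partial\Omega\neq\emptyset$. For $z\in\partial\Omega$, the set
$$
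I(z)=\{i:\ y_i(z)\notin B_i\}
$$
is non-empty, and $y_i(z)\in\partial B_i\subset J_i^+$ for $i\in I(z)$. Choose $z_0\in\partial\Omega$ such that $I=I(z_0)$ is minimal. As the $B_i$ are open, $z_0$ has a connected neighbourhood $U$ such that $y_j(U)\subset B_j$ for $j\notin I$. By minimality, $I(z)=I$ for all $z\in\partial\Omega\cap U$.

\smallskip
\emph{Case 1: $I$ has one element}, say $I=\{1\}$.

Suppose that there is a non-zero relation on $\Omega$. We may take its coefficients to be regular on $V$. View it as a polynomial in the two coordinates of $H_1^{-1}\circ y_1$. Its coefficients are then holomorphic on the component of $\bigcap_{j\geq2}y_j^{-1}(B_j)$ which contains $\Omega\cup U$. By induction they do not all vanish identically. This contradicts Lemma \ref{rado}, applied to $\Omega\cap U\subset U$.

\smallskip
\emph{Case 2: $I$ has at least two elements}, say $1$ and $2$. We show that this case does not occur.

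Shrink $U$ so that $U=U_1\times U_2$ with $U_2$ connected, and $y_1$ is the projection to $U_1$ followed by an embedding. A fibre $\{t\}\times U_2$ misses $\partial\Omega$ if it lies over $B_1$, and misses $\Omega$ otherwise. Hence $\Omega\cap U=O\times U_2$ for an open subset $O$ of $U_1$. The boundary $\partial O\times U_2$ is mapped into $J_1^+$ by $y_1$ and into $J_2^+$ by $y_2$.

Suppose that $(y_1,y_2)$ has larger rank than $y_1$. Then the fibre of $y_1$ through $z_0$ contains an irreducible algebraic curve through $z_0$ on which $y_2$ is non-constant. Near $z_0$ this curve is mapped into $J_2^+$. By Lemma \ref{continuation}, so is the whole curve. This contradicts Lemma \ref{growth}(3).

Therefore $y_1$ and $(y_1,y_2)$ both have rank two. The Zariski closure $Z$ of the image of $(y_1,y_2)$ is an irreducible surface. We may take $U_1$ to be a box for $f_1$. Then $y_2=\sigma\circ y_1$ on $U$, where $\sigma$ is holomorphic on $U_1$ and has its graph in $Z$.

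The set $O$ misses $J_1^+$ and has its boundary in $J_1^+$. So it is a union of connected components of $U_1\setminus J_1^+$, and corresponds to a product $\DD\times O'$ in the box. It follows that $\partial O$ contains a plaque $\Delta$, and $\sigma(\Delta)\subset J_2^+$.

Let $s\colon\CC\lto J_1^+$ parametrise the stable manifold containing $\Delta$. Its image is Zariski dense. The coordinates of $\sigma$ are algebraic over the field of rational functions on $\CC^2$. Hence those of the germ $\sigma\circ s$ are algebraic over the field of meromorphic functions on $\CC$. So this germ continues to a holomorphic map $\psi_2\colon X\lto\PP^2$ on a finite cover $p\colon X\lto\CC$. By Lemma \ref{continuation}, $\psi_2(X)\subset J_2^+$.

Put $\psi_1=s\circ p$. The map $(\psi_1,\psi_2)$ takes its values in $Z$. Its image is Zariski dense in $Z$, because that of $\psi_1$ is Zariski dense in $\CC^2$. In particular $\psi_2$ is non-constant, as $y_2$ is. By Theorem \ref{t2}, $Z$ is the graph of a link. This is contrary to our assumption.
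\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $S$ be a weakly special subvariety of least dimension containing $Y$, and let $I$ be the set of indices in its definition. The projection identifies $S$ with $\prod_{i\in I}B_i$. By Lemma \ref{links}, it does so for both algebraic structures. We may therefore assume that $S=\mathbf B$. Then no coordinate $z_i$ is constant on $Z$, and no two coordinates are related by a link.

Let $V$ be a smooth affine dense open subset of $Z$ on which the maps $z_i$ and $(z_i,z_j)$ have constant rank. The set $Y$ contains a connected component of $V\cap\mathbf B$. By Theorem \ref{independence}, $\mathbf H^{-1}(Y)$ is Zariski dense in $\CC^{2n}$.
\end{proof}

\begin{exe}[Iterates are needed]
Let $f(x,y)=(x^2-\delta y,x)$ with $0<|\delta|<1$, so that the origin is attracting. Up to a linear change of coordinates, these are the quadratic maps of \cite{Fr}, where the following symmetry is also used. Let $\omega$ be a primitive cube root of unity and let $\sigma(x,y)=(\omega x,\omega^2y)$. Then $f\circ\sigma=\sigma^2\circ f$. So $\sigma$ commutes with $f^2$ but not with $f$, and its graph in $B\times B$ is bi-algebraic.
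\end{exe}

\begin{exe}[Translations]
Keep the same map, with $|\delta|$ small enough for $f$ to be hyperbolic (see \cite{FS}). Let $c_1,\dots,c_n$ be distinct points of $B$. By Lemma \ref{links}(2), a link which maps a point of $B$ into $B$ fixes the origin, so it is not a non-zero translation. Theorem \ref{independence} shows that the $2n$ coordinates of
$$
H^{-1}(z+c_1),\ \dots,\ H^{-1}(z+c_n),
$$
viewed as germs at $z=0$, are algebraically independent over the field of rational functions of $z\in\CC^2$.
\end{exe}

\end{document}
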